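\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm,enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{hyp}{Assumption}
\newtheorem{Claim}{Claim}

\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\js}{j^{\star}}
\newcommand{\Ts}{T^{\star}}

\title[An optimal oracle inequality for the transition density]{An optimal oracle inequality for the transition density of a Markov chain}
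\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the transition density of a homogeneous Markov chain by a histogram on a data-driven partition. For the empirical Hellinger loss, and with no further assumption on the chain, we prove an oracle inequality in which a partition with $k$ cells costs $k/n$. This removes a factor $\log n$ from a theorem of Sart, who had left open whether it was needed, and the order $k/n$ is optimal. Homogeneity is essential: without it, the optimal cost is $k\log\log(n/k)/n$. The form of the models is essential too: we show that the logarithm cannot be removed from Sart's model selection theorem for general linear spaces.
\end{abstract}

\maketitle

\section{Introduction.}

Let $X_0,\dots,X_n$ be the first states of a time-homogeneous Markov chain on a measurable space $\XX$. We suppose that its kernel has a jointly measurable density $s(x,y)$ with respect to a $\sigma$-finite measure $\mu$, and we wish to estimate $s$ on a set $A=A_1\times A_2$ with $\mu(A_2)<\infty$. The initial law is arbitrary, and the chain may be reducible, periodic or transient.

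Adaptive estimators of $s$ were built by \cite{Cle} with wavelets, by \cite{Lac} and \cite{AL} with a penalized least squares contrast, and by \cite{Bir} with robust tests. The last three papers reach the usual rates with no logarithmic loss, but under conditions that force the chain to explore $A_1$ regularly, such as mixing together with a lower bound on the stationary density.

\cite{Sar} dispensed with these conditions by working with the loss
$$H^2(f,f')=\frac1{2n}\int\big(\sqrt f-\sqrt{f'}\big)^2\d M,\qquad\text{where } M=\sum_{i=0}^{n-1}\delta_{X_i}\otimes\mu .$$
Let $\M$ be the collection of partitions of $A=[0,1]^{2d}$ into dyadic cubes, and $V_m$ the cone of non-negative functions that are constant on the cells of $m$ and vanish outside $A$. Theorem~2 of that paper (we follow the numbering of the 2012 preprint) provides a computable estimator $\hat s$ such that, for every chain,
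\begin{equation}\label{eqSart}
\E\big[H^2(s\1_A,\hat s)\big]\le C\inf_{m\in\M}\Big\{\E\big[H^2(s\1_A,V_m)\big]+\frac{|m|\log n}{n}\Big\}.
\end{equation}
Whether the logarithm is needed is left open there. It is already present in the bound for a single fixed partition, and it appears again in the general model selection theorem of the same paper. \cite{Sar17} avoided it for histograms based on independent pairs, by hold-out. The later assumption-free results for dependent data that we know of keep it: see \cite{BRH} for controlled Markov chains and \cite{BCB} for contextual decision processes.

Our main result is that the logarithm in~\eqref{eqSart} can be removed. We build an estimator such that, for every homogeneous chain and every $\xi>0$, with probability at least $1-e^{-\xi}$,
$$H^2(s\1_A,\hat s)\le C\inf_{m\in\M}\Big\{H^2(s\1_A,V_m)+\frac{|m|+\xi}{n}\Big\},$$
where $C$ is universal. We then determine how far this statement extends. If homogeneity is dropped, as in a controlled chain, $\log n$ may be replaced by $\log\log(n/|m|)$ and by nothing smaller. If homogeneity is kept but histograms are replaced by general linear models for $\sqrt s$, the factor $\log n$ is necessary, even in dimension two.

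Let us describe the difficulty. The loss weights each cell by the number of times it is visited. A process that leaves a cell for good at the moment when the empirical frequency is unusually wrong makes the statistician pay an iterated logarithm. Martingale inequalities alone cannot exclude such behaviour. A homogeneous chain, however, can only remember through its current state, and a transition through a cell on which $s$ is nearly constant nearly erases this memory. We use this by a change of measure, whose cost is the approximation error, after which the chain regenerates in every cell. We then show that the orders of magnitude of the $|m|$ regeneration counts have a joint entropy of order $|m|$, whatever $n$, once the trajectory has been cut at one suitable time.

Several classical tools enter the proof: the splitting of \cite{Num} and \cite{AN}, the method of mixtures of \cite{RS}, and the expression of a determinant as a product of Green functions, familiar from the algorithm of \cite{Wil} and from Markov loops \citep{LeJ}. Our selection rule differs from that of \cite{Sar}. It compares each histogram with its refinements, in the manner of \cite{BB} and \cite{GL}.

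Section~\ref{SecMain} presents the estimator and its risk bounds. Section~\ref{SecLimits} deals with more general processes and with lower bounds. All proofs are gathered in Section~\ref{SecProofs}.

We write $|E|$ for the cardinality of a finite set $E$, $x\vee y=\max(x,y)$, $x_+=x\vee0$ and $x_-=(-x)_+$. Operations and inequalities on vectors are understood coordinatewise. We set $H^2(f,V)=\inf_{f'\in V}H^2(f,f')$. Unless otherwise stated, $c$ and $C$ denote positive universal constants whose values may differ at each occurrence.

\section{Selecting a histogram.}\label{SecMain}

\subsection{Histograms on a fixed partition.}
A \emph{rectangle} is a non-empty product $I\times J\subset A$ of measurable sets. For $K\subset A$, set
$$N(K)=\sum_{i=0}^{n-1}\1_K(X_i,X_{i+1})\qquad\text{and}\qquad\Lambda(K)=\int_K s\d M .$$
To a finite partition $m$ of $A$ into rectangles we associate the histogram $\hat s_m$ and its unobserved counterpart $\bar s_m$,
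$$\hat s_m=\sum_{K\in m}\frac{N(K)}{M(K)}\1_K,\qquad\bar s_m=\sum_{K\in m}\frac{\Lambda(K)}{M(K)}\1_K,$$
where a ratio with zero denominator is $0$. The following inequality is the heart of the paper.

\begin{thm}\label{ThmKey}
There is a universal constant $c_0\in(0,1]$ such that, for every homogeneous Markov chain, every $n\ge1$ and every finite partition $m$ of $A$ into rectangles,
$$\E\exp\Big(2n\big[c_0H^2(\hat s_m,\bar s_m)-H^2(s\1_A,V_m)\big]\Big)\le e^{|m|}.$$
In particular, $\E[H^2(s\1_A,\hat s_m)]\le C\big\{\E[H^2(s\1_A,V_m)]+|m|/n\big\}$.
\end{thm}

For partitions into rectangles, the second assertion removes the logarithm from Proposition~1 of \cite{Sar}. As an example, take any transition matrix $P$ on $q$ states and the partition into singletons. If $N_{ab}$ is the number of transitions from $a$ to $b$ and $N_a=\sum_bN_{ab}$, then with probability at least $1-e^{-\xi}$,
$$\sum_{a,b}\big(\sqrt{N_{ab}}-\sqrt{N_aP_{ab}}\big)^2\le\frac{q^2+\xi}{c_0}.$$

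\subsection{The collection of partitions.}\label{SecTree}
Fix a rooted tree, finite or not, whose nodes are rectangles. The root is $A$, and the children of a node, if it has any, form a finite partition of it into at least two rectangles. Let $\M$ be the set of partitions obtained from $\{A\}$ by replacing a cell by its children finitely many times. The main example is the tree of dyadic cubes of $A=[0,1]^{2d}$, possibly stopped at some depth. It gives the collections used by \cite{Sar}.

We need two properties of $\M$. The coarsest common refinement $m\vee m'$ of $m,m'\in\M$ belongs to $\M$, and
\begin{equation}\label{eqTree}
|m\vee m'|\le|m|+|m'|,\qquad\sum_{m\in\M}4^{-|m|}\le1 .
\end{equation}
The first inequality holds because two nodes are nested or disjoint. For the second, let a fair coin decide whether each node that is reached is split. A given $m$ involves fewer than $2|m|$ nodes, so it is produced with probability at least $4^{-|m|}$.

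\subsection{The estimator.}\label{SecRule}
Given $L>0$, set $\pen(m)=L|m|/n$ and
$$\gamma(m)=\sup_{m'}\big\{H^2(\hat s_m,\hat s_{m'})-\pen(m')\big\}+2\,\pen(m),$$
where $m'$ runs over the partitions of $\M$ that refine $m$, including $m$ itself. Let $\hat m$ be the first minimizer of $\gamma$ in a fixed enumeration of $\M$, and let $\hat s=\hat s_{\hat m}$. A minimizer exists, since $\pen(m)\le\gamma(m)\le1+2\,\pen(m)$ and there are finitely many partitions of each cardinality.

Both the expression in braces and $\gamma$ are sums over cells. When the tree is finite, $\hat m$ can therefore be computed by two nested recursions from the leaves to the root, as in the appendix of \cite{Sar}.

\subsection{The oracle inequality.}
We can now state our main theorem.

\begin{thm}\label{ThmMain}
There are universal constants $L_0$ and $C$ such that, for every homogeneous Markov chain, every $n\ge1$, $L\ge L_0$ and $\xi>0$,
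\begin{equation}\label{eqMain}
\P\Big[H^2(s\1_A,\hat s)\le C\inf_{m\in\M}\big\{H^2(s\1_A,V_m)+\pen(m)\big\}+C\frac{\xi}{n}\Big]\ge1-e^{-\xi}.
\end{equation}
Consequently,
\begin{equation}\label{eqMainE}
\E\big[H^2(s\1_A,\hat s)\big]\le2C\,\E\Big[\inf_{m\in\M}\Big\{H^2(s\1_A,V_m)+L\frac{|m|}{n}\Big\}\Big].
\end{equation}
\end{thm}

The constants depend neither on the chain nor on the tree, and in particular not on the dimension. We have not tried to optimize them, and the value of $L_0$ given by the proof is not meant for numerical use.

\subsection{Rates over smoothness classes.}
Let $A=[0,1]^{2d}$, let $\mu$ be the Lebesgue measure on $\R^d$, and build $\hat s$ from the full dyadic tree with $L=L_0$. As in \cite{Sar}, $\mathscr B^\sigma(\mathbb L^p)$ stands for the Besov space $\mathscr B^\sigma_p(\mathbb L^p(A))$ if $p<2$ and $\mathscr B^\sigma_\infty(\mathbb L^p(A))$ if $p\ge2$.

\begin{cor}\label{CorRates}
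Suppose that one of the following conditions holds.
\begin{enumerate}[\rm(a)]
\item $\sigma\in(0,1]$ and $|\sqrt{s(v)}-\sqrt{s(v')}|\le R\|v-v'\|_\infty^\sigma$ for all $v,v'\in A$.
\item $2d/(d+1)<p<\infty$, $2d(1/p-1/2)_+<\sigma<1$, the restriction of $\sqrt s$ to $A$ has semi-norm at most $R$ in $\mathscr B^\sigma(\mathbb L^p)$, and $X_0,\dots,X_{n-1}$ have densities bounded by $\kappa$ on $[0,1]^d$.
\end{enumerate}
Then
$$\E\big[H^2(s\1_A,\hat s)\big]\le C'\Big(R^{\frac{2d}{d+\sigma}}\,n^{-\frac{\sigma}{\sigma+d}}+n^{-1}\Big),$$
where $C'$ depends only on $d$ in case {\rm(a)}, and only on $d,p,\sigma,\kappa$ in case {\rm(b)}.
\end{cor}

These are the rates of Corollaries~1 and~2 of \cite{Sar}, with $1/n$ in place of $(\log n)/n$.

\section{Extensions and lower bounds.}\label{SecLimits}

\subsection{Inhomogeneous and controlled chains.}
Suppose now that we observe pairs $(X_i,Y_i)$, $0\le i<n$, whose two components may take values in different spaces.

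\begin{hyp}\label{HypAdapted}
There is a filtration $(\mathcal F_i)$ such that $X_i$ is $\mathcal F_i$-measurable, $Y_i$ is $\mathcal F_{i+1}$-measurable and, for every measurable $K\subset A$,
$$\P\big[(X_i,Y_i)\in K\mid\mathcal F_i\big]=\int\1_K(X_i,y)\,s(X_i,y)\d\mu(y).$$
\end{hyp}

This covers controlled chains with arbitrary adapted controls, $X_i$ being the state--control pair and $Y_i$ the next state. It also covers inhomogeneous Markov chains whose transition densities all coincide with $s$ on $A$. We define $N$ with $Y_i$ in place of $X_{i+1}$.

\begin{thm}\label{ThmAdapted}
Let $\omega(x)=1+\log(1+\log(1+x))$, and apply the rule of Section~\ref{SecRule} with
$$\pen(m)=L\frac{|m|}{n}\,\omega\Big(\frac n{|m|}\Big).$$
There are universal constants $L_0$ and $C$ such that, under Assumption~\ref{HypAdapted}, inequality~\eqref{eqMain} holds for all $L\ge L_0$ and $\xi>0$.
\end{thm}

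The factor $\log n$ in Theorem~1 of \cite{BRH} can thus be reduced to an iterated logarithm.

\subsection{Minimax lower bounds.}
We take $\XX=\R$, $A=[0,1]^2$ and $\mu$ the Lebesgue measure. For a class $\mathscr C$ of laws of processes, let
$$\mathcal R_n(\mathscr C)=\inf_{\tilde s}\,\sup_{\mathscr C}\,\E\big[H^2(s\1_A,\tilde s)\big],$$
where $\tilde s$ runs over all non-negative estimators based on $X_0,\dots,X_n$.

\begin{thm}\label{ThmLower}
There are universal constants $c,C>0$ such that the following holds whenever $k$ is a power of two and $n\ge Ck$. There exist a partition $m$ of $A$ into $3k+1$ dyadic squares and a linear space $V\subset\mathbb L^2(A)$ of dimension at most $2k$ with these properties.
\begin{enumerate}[\rm(i)]
\item If $\mathscr C$ is the class of homogeneous chains with $s\1_A\in V_m$, then $\mathcal R_n(\mathscr C)\ge ck/n$.
\item If $\mathscr C$ is the class of inhomogeneous Markov chains whose transition densities all coincide on $A$ with one function $s\in V_m$, then
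$$\mathcal R_n(\mathscr C)\ge c\,\frac kn\log\log\frac nk .$$
\item If $\mathscr C$ is the class of homogeneous chains such that the restriction of $\sqrt s$ to $A$ belongs to $V$ and every $X_i$ has a density bounded by $1$ on $[0,1]$, then
$$\mathcal R_n(\mathscr C)\ge c\,\frac kn\log\frac nk .$$
\end{enumerate}
\end{thm}

By (i) and (ii), the penalties of Theorems~\ref{ThmMain} and~\ref{ThmAdapted} have the best possible order. For the class in (iii), Theorem~5 of \cite{Sar} gives the upper bound $Ck(\log n)/n$. That theorem is therefore sharp up to a constant when, for instance, $k\le\sqrt n$.

Assertion (i) is of a standard kind. Assertion (ii) is related to the iterated logarithm that arises under optional stopping \citep{Far,KG}. Assertion (iii) is related to the logarithmic lower bounds of \cite{KDLMW} and \cite{Lat} for linear regression with adaptively chosen covariates. Here these two effects have to be produced by a Markov chain, against an arbitrary estimator that sees all of its states.

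\section{Proofs.}\label{SecProofs}

\subsection{Preliminaries.}
For non-negative integrable functions $f,f'$ and any measure $\nu$, the triangle inequality in $\mathbb L^2(\nu)$ gives
\begin{equation}\label{eqContract}
\Big(\sqrt{\textstyle\int f\d\nu}-\sqrt{\textstyle\int f'\d\nu}\Big)^2\le\int\big(\sqrt f-\sqrt{f'}\big)^2\d\nu .
\end{equation}
If $\nu$ is a probability, $\alpha^2=\int f\d\nu$ and $\beta=\int\sqrt f\d\nu\le\alpha$, then, as in Lemma~2 of \cite{BB},
\begin{equation}\label{eqMean}
\int(\sqrt f-\alpha)^2\d\nu=2\alpha(\alpha-\beta)\le2(\alpha^2-\beta^2)=2\inf_{x\ge0}\int(\sqrt f-x)^2\d\nu .
\end{equation}

For $a,x\in[0,\infty)^k$ and $\lambda\in\R^k$, set
$$\chi(a,x)=\sum_{j=1}^k\big(\sqrt{a_j}-\sqrt{x_j}\big)^2,\qquad W_\lambda(a,x)=\exp\sum_{j=1}^k\big[\lambda_ja_j-(e^{\lambda_j}-1)x_j\big].$$
Suppose that at each step of an adapted process at most one of $k$ events occurs. Let $a_j(i)$ count the occurrences of the $j$th event during the first $i$ steps, and let its \emph{compensator} $x_j(i)$ be the sum of the corresponding conditional probabilities. Since $1+y\le e^y$, the process $W_\lambda(a(i),x(i))$ is a supermartingale starting from $1$. We shall mix these supermartingales over $\lambda$. A mixture is tuned to a guess $t$ of the size of $x$, and the price of a wrong guess is
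$$\phi(x,t)=\log\Big(1+\Big|\log\frac{1+x}{1+t}\Big|\Big).$$

\begin{lemma}\label{LemMix}
For each $t\in[0,\infty)^k$ there is a sub-probability $\rho_t$ on $\R^k$ such that $\EE_t=\int W_\lambda\d\rho_t(\lambda)$ satisfies, for all $a,x\in[0,\infty)^k$,
$$\frac{\chi(a,x)}8\le\log\EE_t(a,x)+2\sum_{j=1}^k\phi(x_j,t_j)+Ck .$$
\end{lemma}

\begin{proof}
By taking products we may assume that $k=1$. Let $z=\frac12\log_2(1+t)$. Give mass $1/8$ to $0$, and mass $(1+|r-z|)^{-2}/8$ to each of $\pm2^{-r}$ for every integer $r\ge1$. The total mass is at most $(1+2\pi^2/3)/8<1$. If $\chi=\chi(a,x)\le1$, the atom at $0$ gives the result.

If $\chi>1$, let $v=(\sqrt a+\sqrt x)/\sqrt\chi\ge1$, choose $r$ with $2v\le2^r<4v$, and let $\lambda=\pm2^{-r}$ have the sign of $a-x$. We have $e^\lambda-1\le\lambda+\lambda^2$, $|a-x|=\chi v$ and $x\le\chi v^2$. Hence
$$\log W_\lambda(a,x)\ge\chi\big(|\lambda|v-\lambda^2v^2\big)\ge3\chi/16 .$$
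Moreover $v\le2\sqrt x+1$ and $\chi v^2\ge x\vee1$, so that $\sqrt{(1+x)/\chi}\le2^r\le12\sqrt{1+x}$. It follows that $1+|r-z|\le(5+\log\chi)e^{\phi(x,t)}$, and
$$\EE_t(a,x)\ge\frac{e^{3\chi/16-2\phi(x,t)}}{8(5+\log\chi)^2}\ge c\,e^{\chi/8-2\phi(x,t)}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{ThmKey}.}\label{SecProofKey}
The cells $I\times J$ with $\mu(J)=0$ play no role. Denote the others by $K_j=I_j\times J_j$, $1\le j\le k$, and assume that $k\ge1$. Set
$$p_j(x)=\int\1_{K_j}(x,y)s(x,y)\d\mu(y),\quad N_j(i)=\sum_{l<i}\1_{K_j}(X_l,X_{l+1}),\quad\Lambda_j(i)=\sum_{l<i}p_j(X_l),$$
and $\chi_n=\chi(N(n),\Lambda(n))$. Almost surely, $\chi_n=2nH^2(\hat s_m,\bar s_m)$.

\medskip\noindent\emph{Step 1: a change of measure.}
Let $f(x,y)=p_j(x)/\mu(J_j)$ on $K_j$, and $f=s$ outside these cells. Then $f$ and $q=(s+f)/2$ are transition densities. Let $\Q$ be the law of the chain with transition density $q$ and the original initial law. We shall prove that
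\begin{equation}\label{eqUnderQ}
\E_\Q\big[e^{\chi_n/96}\big]\le C^k .
\end{equation}
Let us first see why this suffices. The ratio $R=\prod_{i<n}(s/q)(X_i,X_{i+1})$ is $\P$-almost surely positive, and $\E[e^{\chi_n/96}/R]\le\E_\Q[e^{\chi_n/96}]$. For each $x$, integrating in $y$,
$$\int\frac{s^2}{q}\d\mu=1+\int\frac{(s-f)^2}{2(s+f)}\d\mu\le\exp\int\big(\sqrt s-\sqrt f\big)^2\d\mu .$$
By successive conditioning, $\E[Re^{-2nH^2(s,f)}]\le1$. Applying~\eqref{eqMean} to $s(X_i,\cdot)$ on each $J_j$ with $X_i\in I_j$ gives $H^2(s,f)\le2H^2(s\1_A,V_m)$. The Cauchy--Schwarz inequality then yields
$$\E\exp\big(\chi_n/192-2nH^2(s\1_A,V_m)\big)\le C^k .$$
Raising the integrand to a small universal power and using Jensen's inequality proves the first assertion. The second follows from Jensen's inequality and from the bound $H^2(s\1_A,\bar s_m)\le2H^2(s\1_A,V_m)$, which is again~\eqref{eqMean}.

From now on we work under $\Q$, with the chain defined for all times.

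\medskip\noindent\emph{Step 2: renewals.}
Let $\upsilon_j$ be the normalized restriction of $\mu$ to $J_j$. The kernel $q(x,\cdot)\mu$ dominates $\frac12\sum_jp_j(x)\upsilon_j$, so the chain can be generated as follows. When $X_{i-1}=x$, with probability $p_j(x)/2$ there is a \emph{renewal of type $j$} at time $i$, and $X_i$ is drawn from $\upsilon_j$. With the remaining probability, $X_i$ is drawn from the normalized remainder of the kernel. Let $\tau_j(i)$ be the number of renewals of type $j$ at times at most $i$.

The compensators of $N_j$ and $\tau_j$ are $\Lambda_j$ and $\Lambda_j/2$. Set
$$U(i)=\sum_jU_j(i),\qquad U_j=(\tau_j-\Lambda_j)_++(\Lambda_j/4-\tau_j)_+ .$$
Then $e^{U}$ is at most the sum of the $W_\lambda(\tau,\Lambda/2)$ over $\lambda\in\{\log3,-1,0\}^k$. Hence
\begin{equation}\label{eqU}
\E_\Q\big[e^{U(T)}\big]\le3^k\quad\text{for every stopping time }T\le n .
\end{equation}
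Say that a vector $t$ \emph{fits at time $i$} if $1/2\le(1+\tau_j(i))/(1+t_j)\le2$ for all $j$. We have $1+\tau_j\le(1+\Lambda_j)e^{U_j}$ and $1+\Lambda_j\le4(1+\tau_j)e^{U_j}$. So if $t$ fits at time $i$, then $\phi(\Lambda_j(i),t_j)\le\log8+U_j(i)$, and Lemma~\ref{LemMix} gives
\begin{equation}\label{eqFit}
\chi(a,\Lambda(i))/8\le\log\EE_t(a,\Lambda(i))+2U(i)+Ck\quad\text{for all }a\in[0,\infty)^k .
\end{equation}

\medskip\noindent\emph{Step 3: cutting the trajectory when the last new type appears.}
Let $\DD=\{0,1,2,4,8,\dots\}$, and let $\langle x\rangle$ be the smallest element of $\DD$ that is at least $x$. Fix a type $\js$, and let $\Ts$ be the time of its first renewal. On $\{\Ts\le n\}$, define
$$t'=\big\langle\tau(\Ts-1)\big\rangle,\qquad t''=t'\vee\big\langle\tau(n)-\tau(\Ts-1)\big\rangle .$$
Then $t'$ fits at time $\Ts$ and $t''$ fits at time $n$. Let $E$ be the event that $\Ts\le n$ and that no type appears for the first time in $(\Ts,n]$. Let $\GG$ be generated by $\Ts$ and by the states and renewals at times strictly before $\Ts$. Given $\GG$, on $\{\Ts\le n\}$, the chain starts afresh from $\upsilon_{\js}$ at time $\Ts$.

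The next lemma is the entropy bound announced in the introduction. It is proved in Section~\ref{SecProofEntropy}.

\begin{lemma}\label{LemEntropy}
There is a deterministic function $w:\DD^k\to(0,\infty)$ such that
\begin{align}
\sum_{t\in\DD^k}w(t)\,\Q(\Ts\le n,\,t'=t)^{1/2}&\le C^k,\label{eqEnt1}\\
\sum_{t\in\DD^k}\Q(E,\,t''=t\mid\GG)^{1/2}&\le C^kw(t')\quad\text{on }\{\Ts\le n\}.\label{eqEnt2}
\end{align}
\end{lemma}

On $\{\Ts\le n\}$, set $\tilde N=\Lambda(\Ts)+N(n)-N(\Ts)$ and
$$\EE'_t=\EE_t\big(N(\Ts),\Lambda(\Ts)\big),\qquad\EE''_t=\EE_t\big(\tilde N,\Lambda(n)\big).$$
For each fixed $t$, optional stopping gives $\E_\Q[\EE'_t\1_{\Ts\le n}]\le1$. Since $\lambda\le e^\lambda-1$, it also gives $\E_\Q[\EE''_t\mid\GG]\le1$. The variable $\EE'_t$ is $\GG$-measurable, because the transition that ends at time $\Ts$ lies in $K_{\js}$. We sum over the values of $t''$ and then over those of $t'$, using the Cauchy--Schwarz inequality each time:
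\begin{equation}\label{eqTwoCS}
\E_\Q\Big[\1_E\sqrt{\EE'_{t'}\EE''_{t''}}\Big]\le C^k\,\E_\Q\Big[\1_{\Ts\le n}\,w(t')\sqrt{\EE'_{t'}}\Big]\le C^{2k}.
\end{equation}
As $\chi(a+y,x+y)\le\chi(a,x)$ for $y\ge0$,
$$\chi_n\le2\chi(N(n),\tilde N)+2\chi(\tilde N,\Lambda(n))\le2\chi(N(\Ts),\Lambda(\Ts))+2\chi(\tilde N,\Lambda(n)).$$
By~\eqref{eqFit}, on $E$,
$$\frac{\chi_n}{96}\le\frac13\log\sqrt{\EE'_{t'}\EE''_{t''}}+\frac13U(\Ts)+\frac13U(n)+Ck .$$
H\"older's inequality, \eqref{eqU} and~\eqref{eqTwoCS} now give $\E_\Q[\1_Ee^{\chi_n/96}]\le C^k$. The same bound holds on the event $\{\tau(n)=0\}$, by~\eqref{eqFit} with $t=0$ and $i=n$. This event and the $k$ events $E$ obtained as $\js$ varies cover the probability space, which proves~\eqref{eqUnderQ}.\qed

\subsection{Proof of Lemma~\ref{LemEntropy}.}\label{SecProofEntropy}
Let $Z_1,Z_2,\dots$ and $T_1<T_2<\cdots$ be the types and times of the successive renewals, with $T_r=\infty$ if there are fewer than $r$ of them. Given the first $r$ types and times, with $T_r<\infty$, the law of $(Z_{r+1},T_{r+1}-T_r)$ depends only on $Z_r$. This is where homogeneity is used. For $u\ge1$, let $P_u(a,b)$ be the expectation of $e^{-T_1/u}\1_{T_1<\infty,\,Z_1=b}$ for the chain started from $\upsilon_a$. The matrix $P_u$ is non-decreasing in $u$ and its row sums are less than $1$. For $\cS\subset\{1,\dots,k\}$, let $B_{u,\cS}$ be the restriction of $\mathrm{Id}-P_u$ to $\cS\times\cS$.

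We call a square matrix $B$ an \emph{M-matrix} if its off-diagonal entries are non-positive and $Bh>0$ for some vector $h>0$. Such a matrix has a positive determinant and an inverse with non-negative entries \citep[Chapter~6, Theorem~2.3]{BP}. In particular $B^{-1}(j,j)\ge1/B(j,j)$. The class is stable under taking principal submatrices and under increasing diagonal entries. If $(e_j)$ is the canonical basis,
\begin{equation}\label{eqRankOne}
\det(B+xe_je_j^\top)=\big(1+xB^{-1}(j,j)\big)\det B,
\end{equation}
so increasing a diagonal entry increases the determinant.

The matrix $B_{u,\cS}$ is an M-matrix. For $\lambda\in[0,1]^k$, of which only the coordinates in $\cS$ are used, set
$$G^\lambda_{u,\cS}=(B_{u,\cS}+\diag\lambda)^{-1},\qquad\Psi_{u,\cS}(\lambda)=\log\frac{\det(B_{u,\cS}+\diag\lambda)}{\det B_{u,\cS}},$$
with $\Psi_{u,\emptyset}=0$. The Neumann series gives
\begin{equation}\label{eqWords}
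G^\lambda_{u,\cS}(j,j)=\sum_z\ \prod_{i<r}P_u(z_i,z_{i+1})\prod_{i\le r}\frac1{1+\lambda_{z_i}},
\end{equation}
where the sum is over the words $z=z_1\cdots z_r$, $r\ge1$, with letters in $\cS$ and $z_1=z_r=j$. This quantity is the derivative of $\Psi_{u,\cS}$ with respect to $\lambda_j$. Hence $\Psi_{u,\cS}(\lambda)$ is non-decreasing in both $\lambda$ and $u$. Finally, by Cramer's rule,
\begin{equation}\label{eqCramer}
\frac{G^\lambda_{u,\cS}(j,j)}{G^0_{u,\cS}(j,j)}=\exp\big(\Psi_{u,\cS\setminus\{j\}}(\lambda)-\Psi_{u,\cS}(\lambda)\big).
\end{equation}

For $t\in\DD^k$, let $\supp t=\{j:t_j>0\}$, and let $1/t$ be the vector equal to $1/t_j$ on $\supp t$ and to $0$ elsewhere. We use three claims, proved below. In the first, each $t_j$ is predicted from the preceding coordinates, and $d_+(t)$ and $d_-(t)$ add up the logarithmic errors above and below the predictions. The claim shows that errors above are unlikely, and bounds the errors below by $\Psi$. The other two claims show that large values of $\Psi$ are unlikely. Claims~\ref{ClUp} and~\ref{ClLast} hold for any sequence $(Z_r,T_r)_{r\ge1}$ with the transitions just described, conditionally on $(Z_1,T_1)$.

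\begin{Claim}\label{ClUp}
Fix $u\ge1$ and $\cS$. To each $t\in\DD^k$ with $\supp t\subset\cS$ one can associate numbers $d_+(t),d_-(t)\ge0$ such that:
\begin{enumerate}[\rm(a)]
\item $\sum_te^{-(d_+(t)+d_-(t))/8}\le C^k$;
\item $d_-(t)\le k+\Psi_{u,\cS}(1/t)$;
\item with probability at most $C^ke^{-d_+(t)}$, there is an $r\ge1$ such that $T_r-T_1\le u$, the word $Z_1\cdots Z_r$ has its letters in $\cS$, and each $j\in\supp t$ occurs in it more than $t_j/2$ times and at most $t_j$ times.
\end{enumerate}
\end{Claim}

\begin{Claim}\label{ClFirst}
Let $t\in\DD^k$ have a non-empty support $\cS'$ with $\js\notin\cS'$. Then
$$\Q(\Ts\le n,\,t'=t)\le e^{k+1}\exp\big(-\Psi_{n,\cS'}(1/t)\big).$$
\end{Claim}

\begin{Claim}\label{ClLast}
Let $u\ge1$, $\js\notin\cS'$, $\cS=\cS'\cup\{\js\}$ and $\supp t\subset\cS$. If $Z_1=\js$, the probability that each $j\in\supp t$ has at most $t_j$ renewals in $[T_1,T_1+u)$ is at most
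$$9e^k\exp\big(\Psi_{u,\cS'}(1/t)-\Psi_{u,\cS}(1/t)\big).$$
\end{Claim}

We prove the lemma with $w(t)=\exp(\Psi_{n,\supp t}(1/t)/4)$. The term $t=0$ contributes at most $1$ to~\eqref{eqEnt1}, and the terms with $t_{\js}>0$ vanish. For any other $t$, let $\cS'=\supp t$ and $\Psi=\Psi_{n,\cS'}(1/t)$, and apply Claim~\ref{ClUp} with $(n,\cS')$. Raise the bound in (c) to the power $1/4$ and that of Claim~\ref{ClFirst} to the power $3/4$. Together with (b), this gives
$$w(t)\,\Q(\Ts\le n,\,t'=t)^{1/2}\le C^ke^{-(d_+(t)+\Psi)/8}\le(Ce)^ke^{-(d_+(t)+d_-(t))/8}.$$
Summing over $t$ by (a), and then over the at most $2^k$ supports, we get~\eqref{eqEnt1}.

To prove~\eqref{eqEnt2}, condition on $\GG$ and set $u=n+1-\Ts\in[1,n]$, $\cS'=\supp t'$ and $\cS=\cS'\cup\{\js\}$. Let $v_j=t''_j$ if $t''_j>t'_j$, and $v_j=0$ otherwise. Given $\GG$, the vectors $v$ and $t''$ determine each other. Let $t$ be a value that $v$ can take on $E$. Then $\supp t\subset\cS$, and $1/t\le1/t'$ on $\cS'$. By monotonicity,
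$$\Psi_{u,\cS'}(1/t)\le\Psi_{n,\cS'}(1/t')=4\log w(t').$$
On $E\cap\{v=t\}$, the events of Claims~\ref{ClUp}(c) and~\ref{ClLast}, with parameters $(u,\cS)$, both occur for the sequence of renewals that starts at time $\Ts$. Multiplying the two bounds and using (b), we obtain
$$\Q(E,\,v=t\mid\GG)^2\le C^kw(t')^4e^{-d_+(t)-d_-(t)}.$$
It remains to take fourth roots and to sum by (a).\qed

\subsubsection{Proof of Claim~\ref{ClUp}.}
We go through $\supp t$ in increasing order, updating an M-matrix $B$ and a vector $h>0$ with $Bh>0$. Initially $B=B_{u,\cS}$ and $h=(1,\dots,1)$. At the index $j$, set
$$g_j=B^{-1}(j,j),\qquad\lambda_j=\frac1{t_j}-\frac1{2g_j},\qquad B'=B+\lambda_je_je_j^\top,\qquad h'=h+\frac{h_j}{g_j}B^{-1}e_j .$$
The entry $B(j,j)\le1$ has not yet been modified, so $g_j\ge1$ and $\lambda_j\ge-1/2$. We have $h'\ge h$, $h'_j=2h_j$ and
$$B'h'=Bh+\Big(\frac{h_j}{g_j}+2\lambda_jh_j\Big)e_j=Bh+\frac{2h_j}{t_j}e_j>0 .$$
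Thus $B'$ is an M-matrix, even if $\lambda_j<0$. The vector $2h-h'$ vanishes at $j$, and its image under $B$ is positive off $j$. Inverting the principal submatrix of $B$ indexed by $\cS\setminus\{j\}$ shows that $h'\le2h$. We replace $(B,h)$ by $(B',h')$ and continue.

Put $\lambda_j=0$ off $\supp t$. At the end, $B_{u,\cS}+\diag\lambda$ is an M-matrix, and
\begin{equation}\label{eqSuperharm}
1\le h\le2^k,\qquad\sum_{b\in\cS}P_u(a,b)h_b\le(1+\lambda_a)h_a\le e^{\lambda_a}h_a\quad\text{for all }a\in\cS .
\end{equation}
We define $d_\pm(t)=\sum_{j\in\supp t}(\log(t_j/g_j))_\pm$.

(a) For a given support, $g_j$ depends only on the $t_i$ with $i<j$. We sum over the coordinates from the last to the first. Each sum is at most $\sup_x\sum_{r\in\mathbb Z}e^{-|r\log2-x|/8}\le C$, and there are at most $2^k$ supports.

(b) By~\eqref{eqRankOne}, and since $\lambda\le1/t$,
$$2^{-k}e^{d_-(t)}\le\prod_{j\in\supp t}\Big(\frac12+\frac{g_j}{t_j}\Big)=\frac{\det(B_{u,\cS}+\diag\lambda)}{\det B_{u,\cS}}\le e^{\Psi_{u,\cS}(1/t)}.$$

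(c) As long as $T_r<\infty$ and $Z_1,\dots,Z_r\in\cS$, let
$$F_r=h_{Z_r}\exp\Big(-\sum_{i<r}\lambda_{Z_i}-\frac{T_r-T_1}u\Big),$$
and let $F_r=0$ afterwards. By~\eqref{eqSuperharm}, this is a non-negative supermartingale with $F_1\le2^k$. If $r$ is as in (c), then
$$\log F_r\ge-\sum_{i\le r}\lambda_{Z_i}-\frac32\ge\sum_{j\in\supp t}\Big(\frac{t_j}{4g_j}-1\Big)-\frac32\ge d_+(t)-4k,$$
because $x/4\ge(\log x)_+-1$. The maximal inequality for non-negative supermartingales concludes the proof.\qed

\subsubsection{Proof of Claim~\ref{ClFirst}.}
Let $\lambda=1/t$. For a word $z=z_1\cdots z_r$ whose set of letters is exactly $\cS'$, set
$$\pi(z)=\Q(T_1<\infty,\,Z_1=z_1)\,P_n(z_1,z_2)\cdots P_n(z_r,\js),\qquad\pi^\lambda(z)=\pi(z)\prod_{i\le r}\frac1{1+\lambda_{z_i}}.$$
The number $\pi(z)$ is the integral of $e^{-(\Ts-T_1)/n}$ over the event that $\Ts<\infty$ and the types before $\Ts$ spell $z$. Hence $\sum_z\pi(z)\le1$. If each $j$ occurs at most $t_j$ times in $z$, then $\pi^\lambda(z)\ge e^{-k}\pi(z)$. Therefore
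$$\Q(\Ts\le n,\,t'=t)\le e^{k+1}\sum_z\pi^\lambda(z).$$

Let $j_1,j_2,\dots$ be the letters of $z$ in order of first appearance, and $\cS_l=\{j_1,\dots,j_l\}$. Cut $z$ just before each first appearance. The $l$th block starts with $j_l$ and has its letters in $\cS_l$. Cut it again just after its last $j_l$, into a head and a possibly empty tail. When the order $(j_l)$ and all the tails are fixed, the heads vary freely, the $l$th one over all words from $j_l$ to $j_l$ with letters in $\cS_l$. The transitions that enter and leave a head do not depend on its choice. By~\eqref{eqWords} and~\eqref{eqCramer}, the sum of $\pi^\lambda$ over the heads is thus at most the sum of $\pi$ multiplied by
$$\prod_l\frac{G^\lambda_{n,\cS_l}(j_l,j_l)}{G^0_{n,\cS_l}(j_l,j_l)}=e^{-\Psi_{n,\cS'}(\lambda)}.$$
This factor depends neither on the order nor on the tails. So $\sum_z\pi^\lambda(z)\le e^{-\Psi_{n,\cS'}(\lambda)}$.\qed

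\subsubsection{Proof of Claim~\ref{ClLast}.}
Let $\lambda=1/t$, and cut the sequence $(Z_r)$ into excursions from $\js$. If the $i$th excursion returns to $\js$ without leaving $\cS$, let $\ell_i$ be its duration in time, and let $\zeta_i$ be the product of the factors $(1+\lambda_j)^{-1}$ over its letters $j$, the initial one excluded and the final one included. Otherwise set $(\ell_i,\zeta_i)=(\infty,0)$, and continue with independent copies. The pairs $(\ell_i,\zeta_i)$ are independent and identically distributed, and by~\eqref{eqWords},
$$G^0_{u,\cS}(\js,\js)=\frac1{\E_\Q[1-e^{-\ell_1/u}]},\qquad G^\lambda_{u,\cS}(\js,\js)=\frac{(1+\lambda_{\js})^{-1}}{1-\E_\Q[\zeta_1e^{-\ell_1/u}]}.$$
Let $\nu$ be the first index such that $\ell_1+\dots+\ell_\nu\ge u$, and $\Pi=\prod_{i<\nu}\zeta_i$. The first $\nu-1$ excursions take place in $[T_1,T_1+u)$, so $\Pi\ge e^{-k}$ on the event of the claim. On the other hand $\sum_{i\le\nu}(1-e^{-\ell_i/u})\ge1-e^{-1}$. Since $\zeta_i\le1$ and $\ell_1+\dots+\ell_{\nu-1}<u$, it follows that
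$$(1-e^{-1})\,\Pi\le e\sum_{i\ge1}\big(1-e^{-\ell_i/u}\big)\prod_{i'<i}\zeta_{i'}e^{-\ell_{i'}/u}.$$
Taking expectations and using $\lambda_{\js}\le1$, we get $\E_\Q[\Pi]\le9\,G^\lambda_{u,\cS}(\js,\js)/G^0_{u,\cS}(\js,\js)$. The claim follows from Markov's inequality and~\eqref{eqCramer}.\qed

\subsection{Proofs of Theorems~\ref{ThmMain} and~\ref{ThmAdapted}.}
Both rest on a deterministic lemma.

\begin{lemma}\label{LemSelect}
Suppose that $\pen(m\vee m')\le\pen(m)+\pen(m')$ on $\M$ and that, for some $a,\eta\ge0$,
\begin{equation}\label{eqGood}
3H^2(\hat s_{m'},\bar s_{m'})\le\pen(m')+aH^2(s\1_A,V_{m'})+\eta\quad\text{for all }m'\in\M .
\end{equation}
Then $H^2(s\1_A,\hat s)\le56\big[(1+a)H^2(s\1_A,V_m)+\pen(m)+\eta\big]$ for all $m\in\M$.
\end{lemma}

\begin{proof}
Let $b=H^2(s\1_A,V_m)$ and $\eta'=ab+\eta$. If $m'$ refines $m$, then $H^2(s\1_A,V_{m'})\le b$. By~\eqref{eqContract} on the cells of $m'$ and~\eqref{eqMean} on those of $m$,
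$$H^2(\bar s_m,\bar s_{m'})\le H^2(\bar s_m,s\1_A)\le2b .$$
The triangle inequality and~\eqref{eqGood} give $H^2(\hat s_m,\hat s_{m'})\le\pen(m)+\pen(m')+6b+2\eta'$. Hence $\gamma(m)\le3\,\pen(m)+6b+2\eta'$. The partition $m''=m\vee\hat m$ refines both $m$ and $\hat m$, so
$$H^2(\hat s_m,\hat s_{m''})+H^2(\hat s,\hat s_{m''})\le\gamma(m)+\gamma(\hat m)+2\big[\pen(m'')-\pen(m)-\pen(\hat m)\big]\le2\gamma(m).$$
Going from $s\1_A$ to $\hat s$ through $\bar s_m$, $\hat s_m$ and $\hat s_{m''}$, we find
$$H^2(s\1_A,\hat s)\le4\Big[2b+\frac{\pen(m)+\eta'}3+2\gamma(m)\Big]\le56\big[b+\pen(m)+\eta'\big].\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
By Theorem~\ref{ThmKey}, Markov's inequality and~\eqref{eqTree}, with probability at least $1-e^{-\xi}$,
$$2n\big[c_0H^2(\hat s_{m'},\bar s_{m'})-H^2(s\1_A,V_{m'})\big]\le3|m'|+\xi\quad\text{for all }m'\in\M .$$
If $L\ge L_0=9/(2c_0)$, then~\eqref{eqGood} holds on this event with $a=3/c_0$ and $\eta=3\xi/(2c_0n)$. Lemma~\ref{LemSelect} gives~\eqref{eqMain}. Integrating in $\xi$ gives~\eqref{eqMainE}, as $\pen(m)\ge1/n$.
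\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmAdapted}]
The function $\omega=1+\phi(\cdot,0)$ is positive, increasing and concave. So $x\mapsto x\,\omega(n/x)$ is non-decreasing and subadditive, and the penalty satisfies the first condition of Lemma~\ref{LemSelect}. For $m'\in\M$, apply Lemma~\ref{LemMix} with $t=0$ to the vectors $(N(K))_{K\in m'}$ and $(\Lambda(K))_{K\in m'}$. The corresponding variable $\EE_0$ has expectation at most $1$. By~\eqref{eqTree}, with probability at least $1-e^{-\xi}$, its logarithm is at most $2|m'|+\xi$ for all $m'$. Since $\Lambda(A)\le n$, concavity gives $\sum_{K\in m'}\phi(\Lambda(K),0)\le|m'|\,\omega(n/|m'|)$. On that event,
$$nH^2(\hat s_{m'},\bar s_{m'})/4\le C|m'|\,\omega(n/|m'|)+\xi\quad\text{for all }m'\in\M .$$
Thus~\eqref{eqGood} holds with $a=0$ and $\eta=12\xi/n$ when $L$ is large enough.
\end{proof}

\subsection{Proof of Corollary~\ref{CorRates}.}
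For each $D\ge1$ there is an $m\in\M$ such that
$$|m|\le C'D\qquad\text{and}\qquad\E\big[H^2(s\1_A,V_m)\big]\le C'R^2D^{-\sigma/d}.$$
In case (a), take the regular dyadic partition with $D\le|m|<4^dD$. In case (b), we use the approximation theorem of \cite{DY}, as in \cite{Sar}; see also \cite{Aka}. For these values of $p$ and $\sigma$, it provides an $m\in\M$ with $|m|\le C'D$ and a function constant on its cells whose $\mathbb L^2(A)$ distance to $\sqrt s$ is at most $C'RD^{-\sigma/(2d)}$. The square of its positive part belongs to $V_m$, and the bound on the densities gives the second inequality. It remains to apply~\eqref{eqMainE} with $D=1\vee(nR^2)^{d/(d+\sigma)}$.\qed

\subsection{Proof of Theorem~\ref{ThmLower}.}
We first describe sequential experiments with finite memory, and then turn them into Markov chains.

A \emph{scheme of size $S$} consists of a function $z:\{1,\dots,S\}\to[-1/8,1/8]$ and of a mechanism governed by a parameter $(a,b)\in\{-1,1\}\times[3/8,5/8)$. The mechanism starts in state $1$. In state $w$, it performs a trial that succeeds with probability $\theta(w)^2$, where $\theta(w)=b+az(w)$. It then stops or moves to a state $w'>w$, according to a law that depends only on $(a,b)$, on $w$ and on the outcome. The \emph{risk} of the scheme is
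$$\inf_{\hat\theta}\E\sum_{w\text{ visited}}\big(\hat\theta(w)-\theta(w)\big)^2,$$
where $(a,b)$ is uniformly distributed and $\hat\theta$ is based on all the visited states and outcomes.

\begin{lemma}\label{LemSchemes}
For every $S\ge C$, there is a scheme of size $S$ with $z=0$ and risk at least $c\log\log S$, and there is a scheme of size $S$ with risk at least $c\log S$.
\end{lemma}

Its proof, given in Section~\ref{SecProofSchemes}, relies on the following device, which is borrowed from slice sampling \citep{Nea}.

\begin{Claim}\label{ClSlice}
Let $\theta$ be uniform on an interval $\Theta=[\alpha,\beta)\subset[1/4,3/4]$ of length $\delta$. Let $y\in\{0,1\}^q$ be the outcome of $q$ trials with success probability $\theta^2$. From $\theta$, the number of successes and independent randomness, one can draw a dyadic subinterval $\Theta'$ of $\Theta$, of length $2^{-\Gamma}\delta$, such that $\theta$ is uniform on $\Theta'$ given $(y,\Theta')$, and
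$$\P(\Gamma=0)\ge\tfrac12e^{-10q\delta^2},\qquad\E[\Gamma]\le8\delta\sqrt q .$$
\end{Claim}

\begin{proof}
Let $p_\theta(y)$ be the likelihood and let $U$ be uniform on $[0,1]$. Cut $\Theta$ into $2^l$ equal intervals, let $\Theta^l$ be the one containing $\theta$, and set $\pi_l(y)=\inf_{x\in\Theta^l}p_x(y)$ and $\pi_{-1}=0$. Let $\Gamma$ be the first $l\ge0$ with $\pi_l(y)\ge Up_\theta(y)$, and $\Theta'=\Theta^\Gamma$. Given $\theta$, the probability of obtaining $y$ and $\Gamma=l$ is $\pi_l(y)-\pi_{l-1}(y)$. It depends on $\theta$ only through $\Theta^l$, which proves the uniformity.

The Fisher information of $y$ at $x$ is $4q/(1-x^2)\le16q$. By the Cauchy--Schwarz inequality,
$$\P(\Gamma>l\mid\theta)=\sum_y\big(p_\theta(y)-\pi_l(y)\big)\le\int_{\Theta^l}\sum_y|\partial_xp_x(y)|\d x\le4\sqrt q\,2^{-l}\delta ,$$
and we sum over $l\ge0$. Finally, $x\mapsto p_x(y)$ is log-concave, so $\P(\Gamma=0)=\sum_y\min(p_\alpha(y),p_\beta(y))$. By Lemma~2.6 of \cite{Tsy}, this sum is at least $e^{-\mathrm{KL}}/2$, where the Kullback--Leibler divergence of $p_\alpha$ from $p_\beta$ satisfies
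$$\mathrm{KL}\le q\,\frac{(\beta^2-\alpha^2)^2}{\beta^2(1-\beta^2)}\le10q\delta^2 .\qedhere$$
\end{proof}

We now prove the theorem. Let $S=\lfloor n/(8k)\rfloor$. We run $k$ copies of a scheme of size $S$ one after the other, with independent uniform parameters $(a_l,b_l)$, and write $\theta_l(w)=b_l+a_lz(w)$. To each copy $l$ and state $w$ we attach intervals $I_{l,w}\subset[0,1/2)$ and $J_{l,w}\subset[1/2,1]$, and two unit intervals $O_{l,w}$, $F_{l,w}$. All the unit intervals are disjoint and lie outside $[0,1]$. Whenever the chain moves to an interval, it lands uniformly on it.

From $O_{l,w}$ the chain goes to $I_{l,w}$. From there it goes to $J_{l,w}$ with probability $\theta_l(w)^2$, which counts as a success, and otherwise to $F_{l,w}$. It then goes to $O_{l,w'}$ if the scheme moves to $w'$, and to $O_{l+1,1}$ if the scheme stops. The interval $O_{k+1,1}$ is absorbing, and all unused points lead to it. The only transitions in $A$ are those from some $I_{l,w}$ to $J_{l,w}$.

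Given an estimator $\tilde s$ and a trial performed at time $i$, set $\hat\theta_l(w)=(\int_{J_{l,w}}\tilde s(X_i,y)\d y)^{1/2}$. If all the trials take place before time $n$, then by~\eqref{eqContract},
\begin{equation}\label{eqReduction}
2nH^2(s\1_A,\tilde s)\ge\sum_{\text{trials}}\big(\hat\theta_l(w)-\theta_l(w)\big)^2 .
\end{equation}
The trajectory is a function of the observations of the $k$ independent copies and of independent noise. The expectation of the right-hand side is therefore at least $k$ times the risk of the scheme.

\medskip\noindent\emph{Proof of} (iii). Use the second scheme of Lemma~\ref{LemSchemes}. Let the $I_{l,w}$ and $J_{l,w}$ be disjoint, of length $1/(2kS)$. The chain is then homogeneous. On $A$, the function $\sqrt s$ lies in the span $V$ of the $2k$ functions
$$\sum_w\1_{I_{l,w}\times J_{l,w}}\qquad\text{and}\qquad\sum_wz(w)\1_{I_{l,w}\times J_{l,w}},\qquad1\le l\le k .$$
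Before entering $O_{1,1}$, let the chain count down through further unit intervals outside $[0,1]$, for a time that is uniform on $\{1,\dots,\lfloor n/2\rfloor\}$. All the trials take place before time $n/2+3kS<n$. Each $I_{l,w}$ or $J_{l,w}$ is visited at most once, at a time equal to this delay plus an independent variable. So the density of each $X_i$ on $[0,1]$ is at most $2kS/\lfloor n/2\rfloor\le1$. The bound follows from~\eqref{eqReduction}.

\medskip\noindent\emph{Proof of} (ii). Cut $[0,1/2)$ into $k$ consecutive equal intervals $I_l$, and $[1/2,1]$ into $k$ consecutive equal intervals $J_l$. The squares $I_l\times J_l$ are cells of a dyadic partition $m$ obtained by $k$ splits, so that $|m|=3k+1$. Use the first scheme of Lemma~\ref{LemSchemes}, with $I_{l,w}=I_l$ and $J_{l,w}=J_l$. The position of the chain no longer records $w$, so we record it in the time. The chain starts in $O_{1,1}$, and it waits in $O_{l,w}$ so as to enter $I_l$ exactly at time $3((l-1)S+w)$. This is possible because the states of a scheme increase. A time-dependent kernel can then recover $(l,w)$ during the next two steps. At every time, we let the kernel send $I_l$ to $J_l$ with probability $b_l^2$, and send the rest of the mass issued from $[0,1]$ outside $[0,1]$. All the transition densities then coincide on $A$ with $2k\sum_lb_l^2\1_{I_l\times J_l}\in V_m$, and~\eqref{eqReduction} applies.

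\medskip\noindent\emph{Proof of} (i). Keep the same $m$, and let the chain test $I_1,\dots,I_k$ cyclically, one trial each, passing outside $[0,1]$ between two trials. This chain is homogeneous, and it tests $I_l$ a deterministic number $q_l\ge1$ of times before time $n$. Take the $b_l$ independent and uniform on intervals of length $\delta_l=1/(4\sqrt{q_l})$ in $[3/8,5/8)$. By Claim~\ref{ClSlice}, even if $\Theta'$ is revealed, the trials in $I_l$ contribute on average at least $\P(\Gamma=0)\,q_l\delta_l^2/12\ge c$ to~\eqref{eqReduction}.\qed

\subsubsection{Proof of Lemma~\ref{LemSchemes}.}\label{SecProofSchemes}
Fix integers $D\ge2$ and $1\le\lambda\le D$. Both schemes proceed in rounds. In round $r$, the function $z$ takes a value $z_r$, and $\theta_r=b+az_r$ lies in a known interval $\Theta_r$ whose length $\delta_r$ is a power of $1/2$. Initially $z_1=0$ and $\Theta_1=[3/8,5/8)$. The round consists of $q_r=\lambda\delta_r^{-2}$ trials, after which the scheme draws $\Theta'_r$, of length $\delta'_r=2^{-\Gamma_r}\delta_r$, as in Claim~\ref{ClSlice}. Both schemes stop if $\delta'_r<2^{-D}$. We reveal all the $\Theta'_r$ to the statistician, which can only lower the risk.

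A state records $\Theta_r$, $z_r$, and the numbers of trials and successes so far in the round. In the constructions below, $\delta_r$ is strictly decreasing, $q_r\le D4^{D+1}$, and $z_r$ and the endpoints of $\Theta_r$ are multiples of $2^{-D-2}$. There are thus at most $2^{CD}$ states. If we order them by decreasing $\delta_r$ and then by the number of trials, every move goes to a later state. Adding unused states, we may take $D\ge c\log S$.

\medskip\noindent\emph{First scheme.} Here $z_r=0$ and $\Theta_{r+1}=\Theta'_r$, and the scheme also stops if $\Gamma_r=0$. Given the past observations, $b$ is uniform on $\Theta_r$. If the scheme stops with $\Gamma_r=0$, then $b$ is still uniform on $\Theta_r$, and the conditional risk is at least $q_r\delta_r^2/12=\lambda/12$.

To bound the probability of this event, let the rounds continue regardless of the stopping rules, and set $r_0=\lceil2e^{10\lambda}\rceil$. By Claim~\ref{ClSlice} and Markov's inequality,
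$$\P(\Gamma_r>0\text{ for all }r\le r_0)\le e^{-1},\qquad\P\big(\Gamma_1+\dots+\Gamma_{r_0}>32r_0\sqrt\lambda\big)\le1/4 .$$
If $2+32r_0\sqrt\lambda\le D$, the scheme thus stops with $\Gamma_r=0$ with probability at least $1/3$. For large $D$, this condition holds for some $\lambda\ge c\log D$, and the risk is at least $\lambda/36\ge c\log\log S$.

\medskip\noindent\emph{Second scheme.} Take $\lambda=1$. If the scheme does not stop after round $r$, let $\varepsilon_r=a$ if $\theta_r$ lies in the left half of $\Theta'_r$, and $\varepsilon_r=-a$ otherwise. Set $z_{r+1}=z_r+\varepsilon_r\delta'_r/4$, and let $\Theta_{r+1}$ be the middle half of $\Theta'_r$. Then $|z_r|\le\sum_i\delta_i/4\le1/8$, and
$$\theta_{r+1}=\theta_r+a\varepsilon_r\delta'_r/4\in\Theta_{r+1}.$$
Given the observations before round $r$, the pair $(a,\theta_r)$ is uniform on $\{-1,1\}\times\Theta_r$. Indeed, if this holds for $r$, then by Claim~\ref{ClSlice} the pair is uniform on $\{-1,1\}\times\Theta'_r$ after the round. For either value of $a$, the pair $(\varepsilon_r,\theta_{r+1})$ is then uniform on $\{-1,1\}\times\Theta_{r+1}$, which gives the property for $r+1$.

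Let $R$ be the last round. Given all the observations and $\theta_R$, the sign $a$ is still uniform, and $\theta_r=\theta_R+a(z_r-z_R)$. As $q_r$ increases with $r$, the conditional risk is at least
$$\sum_{r\le R}q_r(z_r-z_R)^2\ge\frac14\sum_{r<R}q_r(z_{r+1}-z_r)^2=\frac1{64}\sum_{r<R}4^{-\Gamma_r}.$$
Again let the rounds continue indefinitely. The variable $\log_2(1/\delta_r)=2+\sum_{i<r}(\Gamma_i+1)$ has mean at most $9r$. For $r\le D/18$, we thus have $\delta_r\ge2^{-D}$ with probability at least $1/2$. With probability at least $e^{-10}/4$ we have in addition $\Gamma_r=0$, and then $r<R$. The risk is therefore at least $e^{-10}\lfloor D/18\rfloor/256\ge c\log S$.\qed

\end{document}
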